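\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oO}{\overline{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{coro*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
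\numberwithin{equation}{section}

\begin{document}
\title{The cohomology of Deligne-Lusztig varieties depends on $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicity of a unipotent representation in an individual cohomology group of the Deligne-Lusztig variety of a positive braid can depend on the ground field. For the split groups of types $E_7$ and $E_8$ we give an explicit braid for which it is larger over $\mF_2$ than over any other finite field. The proof identifies one isotypic part of the spectral sequence of the Demazure compactification with a twisted Hochschild complex of the zigzag algebra.
\end{abstract}

\maketitle

\section{Introduction}

The unipotent representations of a finite reductive group are those occurring in the cohomology of the varieties $X(w)$ of Deligne and Lusztig \cite{DL}. By the work of Lusztig \cite{L2}, their parametrization does not involve the cardinality $q$ of the ground field. Neither do their multiplicities in the Euler characteristic of $X(w)$, or in the intersection cohomology groups of its closure. This is the starting point of the generic theory of Brou\'e, Malle and Michel \cite{BMM}. It has been an open question whether the individual cohomology groups of $X(w)$ are independent of $q$ in the same sense. They are so in the cases computed in \cite{L1,DMR,DM,Du,O,BDR}, and Craven's formula \cite{Cr} asserts it for the varieties arising in Brou\'e's conjecture. Eteve \cite{Et} has recently constructed generic versions of unipotent representations and of Deligne-Lusztig induction. However, the cohomology of a complex depending on a parameter may jump at special values. In this paper we show that such a jump occurs at a prime power, so that the question has a negative answer for the varieties attached to positive braids.

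Let $\bG$ be a split simple group over $\mF_q$ with Frobenius $F$, flag variety $\cB$ and Weyl group $(W,S)$, and put $G=\bG(\mF_q)$. For a word $w=t_1\cdots t_r$ in $S$ let
$$X(w)=\{(x_0,\dots,x_r)\in\cB^{r+1}\mid \inv(x_{i-1},x_i)=t_i,\ x_r=F(x_0)\}.$$
This variety depends only on the positive braid defined by $w$, see \cite{BM,De}. Suppose that $\bG$ is simply laced. Let $\rho$ be the constituent of the permutation representation on $\cB(\mF_q)$ which corresponds to the reflection representation of $W$ tensored with the sign character.

For $\bG$ of type $E_n$, $n=7,8$, number the simple reflections as in Bourbaki, so that $1,3,4,\dots,n$ is a chain and $2$ is joined to $4$. Let $\bw_0$ be the lift of the longest element to the braid monoid. In the braid group put
$$\mathbf x=s_4s_3s_5s_4,\qquad \mathbf y=s_4s_3s_5s_1s_6,\qquad \mathbf c=s_n\cdots s_6s_5\,s_3s_2s_1,$$
\begin{equation}\label{braid}
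\beta=\mathbf c\cdot\mathbf x\,\mathbf y^{-1}s_2\,\mathbf y\,\mathbf x^{-1},\qquad \bw=\beta\,\bw_0^3 .
\end{equation}
Since $\bw_0$ is central, we have
\begin{equation}\label{factors}
\bw=(\mathbf c\mathbf x)\,(\mathbf y^{-1}\bw_0)\,(s_2\mathbf y)\,(\mathbf x^{-1}\bw_0)\,\bw_0 .
\end{equation}
Each of the five factors is the lift of an element of $W$. So $\bw$ is a positive braid, of length $r=196$ for $E_7$ and $r=368$ for $E_8$.

\begin{thm*}
The representation $\rho$ occurs in $H^i_c(X(\bw),\overline{\mathbb Q}_\ell)$ only for $i=r+2$, $r+3$, $r+4$. Its multiplicities in these degrees are
$$2,\ 1,\ 1\quad\text{if } q>2,\qquad\qquad 3,\ 2,\ 1\quad\text{if } q=2 .$$
\end{thm*}

\begin{coro*}
i) Let $\bw^{\rm rev}$ be the braid $\bw$ read backwards. For $q=2$, the graded $G$-modules $H^*_c(X(\bw))$ and $H^*_c(X(\bw^{\rm rev}))$ are not isomorphic.

ii) Independence of $q$ also fails for the Deligne-Lusztig variety of an element of the Weyl group of $\bG^5$, with respect to a Steinberg endomorphism whose fifth power is $F$.
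\end{coro*}

The endomorphism in ii) is not a Frobenius map. We do not decide whether there is an example with a reduced word and a Frobenius map, nor whether there is one in type $A$.

Our method is that of Orlik \cite{O}. He computes $H^*_c(X(w))$ from the cube formed by the cohomology of the Demazure compactifications of all subwords of $w$. He then studies the vertices of this cube by splitting off the contributions of shorter words, until Coxeter elements of Levi subgroups are reached. The difficulty is to keep track of the maps during this reduction. We use Soergel bimodules for that purpose. On the $\rho$-isotypic part the reduction ends with Coxeter elements of rank at most two, and there the maps are rigid. This gives a formula for all words.

To state it, let $Z$ be the zigzag algebra of the Dynkin diagram, and let $\Sigma_w$ be the complex of graded $Z$-bimodules attached to $w$ in \cite{KS,HK}. For a graded bimodule $M$ let $\Tr_v M$ be its quotient by the relations $mz=v^{\deg z}zm$. We write $\gr_j$ for the part of weight $j$, and $H^{i,j}$ for cohomological degree $i$ and internal degree $j$.

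\begin{thm*}
Let $\bG$ be simply laced of rank $n\geq 3$, let $w$ be a word of length $r$, and let $v^2=q$. Then
$$\Hom_G\bigl(\rho,\gr_jH^{r+i+j}_c(X(w))\bigr)\cong H^{i,j}(\Tr_v\Sigma_w).$$
\end{thm*}

Twisted traces of this kind underlie the quantum annular homology of Beliakova, Putyra and Wehrli \cite{BPW}. The right hand side makes sense for all braids, positive or not. For the short braid $\beta$, its part of internal degree $0$ is computed by a square matrix of determinant $\pm(v^2+2)$. Multiplication by $\bw_0$ replaces $v^2$ by $-v^2$, as in Ennola duality. This produces the factor $2-q$.

In Section 2 we characterize the $\rho$-part of the cohomology of Demazure compactifications as a functor on Soergel bimodules. In Section 3 we realize this functor by the zigzag algebra. Section 4 treats multiplication by $\bw_0$. In Section 5 we carry out the computation for $\beta$.

\medskip
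{\it Notation:}

- We put $k=\overline{\mathbb Q}_\ell$ with $\ell\nmid q$. All cohomology has coefficients in $k$.

- From now on $\bG$ is simply laced of rank $n\geq 3$. We write $s\sim t$ if $s,t\in S$ are joined in the Dynkin diagram, which is a tree.

- The internal degree of a homogeneous element $z$ is $|z|$. The shift $\la j\ra$ raises internal degrees by $j$, and $[1]$ moves a complex one step to the left.

\section{Demazure compactifications}

For a word $w=t_1\cdots t_r$ let $\oO(w)\subset\cB^{r+1}$ be defined by $\inv(x_{i-1},x_i)\in\{1,t_i\}$, and let $\oX(w)\subset\oO(w)$ be defined by $x_r=F(x_0)$. The variety $\oX(w)$ is smooth and projective, and the complement of $X(w)$ is a divisor with normal crossings \cite[9.11]{DL}, \cite[\S 2.3]{DMR}. Its closed strata are the $\oX(w_J)$, where $w_J$ is the subword given by $J\subset\{1,\dots,r\}$. As in \cite{O} we consider the spectral sequence
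\begin{equation}\label{spectral}
E_1^{a,j}=\bigoplus_{|J|=r-a}H^j(\oX(w_J))\Longrightarrow H^{a+j}_c(X(w)),
\end{equation}
whose first differential is the alternating sum of the restriction maps. The row $j$ is pure of weight $j$. Hence $E_2^{a,j}=\gr_jH^{a+j}_c(X(w))$.

Let $u$ be an indeterminate. Put $p(s,s)=1+u$, put $p(s,t)=u^{1/2}$ if $s\sim t$, and put $p(s,t)=0$ otherwise. Set $p(\emptyset)=n$ and
$$p(w)=p(t_1,t_2)\,p(t_2,t_3)\cdots p(t_r,t_1)\qquad (r\geq 1).$$

\begin{lemma}\label{dimension}
We have $\sum_j\dim\Hom_G(\rho,H^j(\oX(w)))\,u^{j/2}=p(w)$.
\end{lemma}

\begin{proof}
Let $c_s=T_s+1$ in the Hecke algebra with parameter $u$. For an irreducible representation $E$ of $W$, let $E_u$ be its deformation and $R_E$ its almost character. By \cite[Thm. 3.8]{L2} and the decomposition theorem, cf. \cite[Cor. 3.3.8]{DMR},
$$\sum\nolimits_j(-1)^j[H^j(\oX(w))]\,u^{j/2}=\sum\nolimits_E\tr(c_{t_1}\cdots c_{t_r},E_u)\,R_E .$$
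Now let $E$ be the reflection representation tensored with the sign. In the simply laced case it forms a family by itself. Hence $R_E=\rho$, and the other almost characters are orthogonal to $\rho$ \cite[Thm. 4.23]{L2}. The module $E_u$ has a basis $(\xi_s)_{s\in S}$ with $c_s\xi_t=p(s,t)\xi_s$, so the trace is $p(w)$. Finally $p(w)$ involves only integral powers of $u$, since the diagram is bipartite.
\end{proof}

Let $R$ be the symmetric algebra over $k$ of the character lattice of a maximal torus, generated in degree $2$. Put $B_s=R\otimes_{R^s}R$ and $B_w=B_{t_1}\otimes_R\cdots\otimes_RB_{t_r}$. Let $\cS$ be the category of direct summands of finite sums of shifts of the $B_w$, with morphisms of all degrees. Let $m_s:B_s\to R$ be the multiplication, and define $\delta_s:R\to B_s$ by $\delta_s(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$.

\begin{defn}
A degree preserving $k$-linear functor $V$ from $\cS$ to graded vector spaces is {\it admissible} if it has the following properties.

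(a) The graded dimension of $V(B_w)$ is $p(w)$ for each word $w$.

(b) For each $s\in S$ there is a non-zero endomorphism $\eta_s$ of $V(B_s)$ of degree $2$ such that left multiplication by any $\lambda\in R^2$ on $B_s$ induces $\la\lambda,\alpha_s^\vee\ra\eta_s$, and right multiplication induces $q\la\lambda,\alpha_s^\vee\ra\eta_s$.
\end{defn}

\begin{prop}\label{geometric}
There is an admissible functor with $V(B_w)=\Hom_G(\rho,H^*(\oX(w)))$ which takes $1\otimes m_s\otimes1$ to the restriction map given by deleting the corresponding letter.
\end{prop}

\begin{proof}
Let $K_w$ be the derived direct image of the constant sheaf under $(x_0,x_r):\oO(w)\to\cB^2$. Its $\bG$-equivariant cohomology is $B_w$, and deleting a letter induces $1\otimes m_s\otimes 1$. By a theorem of Soergel \cite{So}, see also \cite[\S 3]{BY}, equivariant cohomology gives isomorphisms
$$\Ext^*_{\bG}(K_w,K_{w'})\cong\Hom_{R\otimes R}(B_w,B_{w'}).$$
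The graph $\Gamma=(1,F):\cB\to\cB^2$ is $G$-equivariant, and $H^*(\cB,\Gamma^*K_w)=H^*(\oX(w))$ by proper base change. This defines $V$ on the $B_w$, and hence on $\cS$.

Property (a) is Lemma \ref{dimension}. A character $\lambda$ acts from the left by the Chern class of the line bundle $\mathcal L_\lambda$ on $\cB$. It acts from the right by that of $F^*\mathcal L_\lambda=\mathcal L_\lambda^{\otimes q}$. The curve $\oX(s)$ is a disjoint union of projective lines of type $s$, on which $\mathcal L_\lambda$ has degree $\la\lambda,\alpha_s^\vee\ra$ up to a fixed sign. This gives (b).
\end{proof}

\begin{prop}\label{rigid}
Any two admissible functors are isomorphic.
\end{prop}

\begin{proof}
Let $V$ be admissible. Up to shift, the indecomposable objects of $\cS$ are indexed by $W$. The one attached to $y$ is a summand of $B_w$ for each reduced word $w$ of $y$, and of no $B_{w'}$ with $w'$ shorter \cite{EW}.

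{\it Step 1. The functor $V$ kills all indecomposable objects except $R$, the $B_s$, and the $B_{st}$ with $s\sim t$.} Let $w$ be a reduced word with $p(w)\neq0$ and of length at least $3$. It is a walk on a tree whose end points have distance at most one. Hence $w=w_1stsw_2$ with $s\sim t$. Since $B_s\la2\ra$ is a summand of $B_{sts}$, we get $B_w\cong B_{w_1sw_2}\la2\ra\oplus B'$, where $B'$ contains the indecomposable object attached to $w$. As $p(w)=u\,p(w_1sw_2)$, we have $V(B')=0$. For distinct commuting $s,t$ we have $p(st)=0$.

{\it Step 2. Normal form.} By the double leaves basis \cite[\S 6]{EW}, all morphisms between the remaining objects are generated by left multiplications and by the maps $m_s$, $\delta_s$ tensored with identities. We denote their images under $V$ by the same letters. By (a), the space $V(R)$ has dimension $n$ and lies in degree $0$, and $V(B_{st})$ is a line in degree $2$. Further $V(B_s)$ has a basis $a_s$, $b_s=\eta_sa_s$ of degrees $0$ and $2$.

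Define scalars by $\delta_sm_t(a_t)=g_{st}b_s$. Property (b) gives $g_{ss}=1+q$. For $s\neq t$ we have
$$(1\otimes m_t)(\delta_s\otimes1)=\delta_sm_t,\qquad (m_s\otimes1)(1\otimes\delta_t)=\delta_tm_s,$$
and both composites pass through $B_{st}$. Thus $g_{st}=0$ unless $s\sim t$.

Let $s\sim t$ and put $f_{st}=(\delta_s\otimes1)a_t$. Since $m_s\delta_s=\alpha_s$, we get
$$(m_s\otimes1)f_{st}=-b_t,\qquad (1\otimes m_t)f_{st}=g_{st}b_s .$$
So $f_{st}$ is a basis of $V(B_{st})$, and $(1\otimes\delta_t)a_s=-g_{ts}f_{st}$. Now apply $1\otimes m_t$ to the last identity. The left side becomes $a_s$ multiplied from the right by $\alpha_t$, which is $-qb_s$. Hence $g_{st}g_{ts}=q$.

Fix $v$ with $v^2=q$. As the diagram is a tree, we may rescale the $a_s$ so that $g_{st}=v$ whenever $s\sim t$. The matrix $(g_{st})$ is then invertible, because the eigenvalues $\mu$ of the adjacency matrix satisfy $\mu^2<4<(1+q)^2/q$. Therefore the $m_s(a_s)$ form a basis of $V(R)$.

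All values of the generating morphisms not listed so far vanish for reasons of degree. So in the bases $m_s(a_s)$, $a_s$, $b_s$, $f_{st}$ their matrices do not depend on $V$. Two admissible functors are thus isomorphic on the indecomposable objects, and hence on $\cS$.
\end{proof}

\section{The zigzag algebra}

The zigzag algebra $Z$ has a basis consisting of orthogonal idempotents $e_s$ of degree $0$, arrows $(s|t)\in e_sZe_t$ of degree $1$ for $s\sim t$, and loops $x_s\in e_sZe_s$ of degree $2$. We have $(s|t)(t|s)=x_s$, and all other products of basis elements of positive degree vanish. Put
$$P_s=Ze_s,\qquad U_s=Ze_s\otimes_ke_sZ,\qquad U_w=U_{t_1}\otimes_Z\cdots\otimes_ZU_{t_r}.$$
Choose signs $\epsilon_s$ with $\epsilon_s=-\epsilon_t$ for $s\sim t$. For $\lambda\in R^2$ let $\bar\lambda=\sum_s\epsilon_s\la\lambda,\alpha_s^\vee\ra x_s$, a central element of $Z$. The next statement is well known, cf. \cite{KS,KMMZ}. We recall the verification because we need the formula for $\bar\lambda$.

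\begin{lemma}\label{Phi}
There is a degree preserving monoidal functor $\Phi$ from $\cS$ to graded $Z$-bimodules with $\Phi(B_s)=U_s$, which takes $m_s$ to the multiplication map and $\lambda$ to $\bar\lambda$.
\end{lemma}

\begin{proof}
We use the presentation of $\cS$ in \cite[\S 5, Thm. 6.30]{EW}. Put
$$\Phi(\delta_s)(1)=\epsilon_s\Bigl(x_s\otimes e_s+e_s\otimes x_s+\sum\nolimits_{t\sim s}(t|s)\otimes(s|t)\Bigr).$$
The trivalent vertex $U_s\to U_{ss}=Ze_s\otimes e_sZe_s\otimes e_sZ$ inserts $e_s$ in the middle. The opposite one applies $e_s\mapsto0$, $x_s\mapsto\epsilon_s$ to the middle factor. These maps make $U_s$ a Frobenius algebra object, and the composite $U_s\to U_{ss}\to U_s$ vanishes. We have $\Phi(m_s\delta_s)=\bar\alpha_s$. Evaluation on $e_s\otimes e_s$ gives the polynomial forcing relation
\begin{equation}\label{forcing}
\bar\lambda\, a-a\,\overline{s\lambda}=\la\lambda,\alpha_s^\vee\ra\,\Phi(\delta_sm_s)(a)\qquad(a\in U_s).
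\end{equation}

We send the four-valent and six-valent vertices to $0$. The only remaining relation which is not trivially satisfied is the Jones-Wenzl relation. It requires the top summand of $B_{st}$ for commuting $s\ne t$, and that of $B_{sts}$ for $s\sim t$, to go to $0$. This holds since $U_{st}=0$ in the first case and $U_{sts}\cong U_s\la2\ra$ in the second.
\end{proof}

Let $\Sigma_s$ be the complex $U_s\to Z$ given by multiplication, with $Z$ in degree $0$. Up to homotopy these complexes satisfy the braid relations, and they have inverses $Z\to U_s\la-2\ra$, see \cite{KS,HK}. So each braid $\gamma$ defines a complex $\Sigma_\gamma$ up to homotopy equivalence. Its terms are sums of $Z$ and of projective bimodules.

Let $v\in k^\times$ be an element which is not a root of unity. For a graded bimodule $M$ put
$$\Tr_vM=M\big/\mathrm{span}\{mz-v^{|z|}zm\}.$$
Then $\Tr_vZ$ has the basis $(e_s)_{s\in S}$. For a graded left module $Y$ and a graded right module $Y'$ there is a natural isomorphism
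\begin{equation}\label{flip}
Y'\otimes_ZY\stackrel{\sim}{\longrightarrow}\Tr_v(Y\otimes_kY'),\qquad y'\otimes y\longmapsto v^{|y|}\,y\otimes y'.
\end{equation}
With the Koszul sign, the same holds for complexes. In particular
\begin{equation}\label{walks}
\Tr_vU_w\cong e_{t_1}Ze_{t_2}\otimes e_{t_2}Ze_{t_3}\otimes\cdots\otimes e_{t_r}Ze_{t_1}.
\end{equation}

\begin{thm}\label{model}
Let $w$ be a word of length $r$ and let $v^2=q$. Then
$$\Hom_G\bigl(\rho,\gr_jH^{r+i+j}_c(X(w))\bigr)\cong H^{i,j}(\Tr_v\Sigma_w).$$
\end{thm}

\begin{proof}
The functor $\Tr_v\circ\,\Phi$ has property (a) by (\ref{walks}). It has property (b) with $\eta_s$ the left multiplication by $\epsilon_sx_s$, because $m\bar\lambda=q\bar\lambda m$ in $\Tr_vM$. By Proposition \ref{rigid} it is isomorphic to the functor of Proposition \ref{geometric}. So the $\rho$-part of the $E_1$-term of (\ref{spectral}) is the total complex of the cube $J\mapsto\Tr_vU_{w_J}$. This is $\Tr_v\Sigma_w$, where the vertex $J$ sits in degree $i=-|J|=a-r$.
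\end{proof}

\begin{eg}
Let $w=s_2s_1s_3s_2$ in type $A_3$. In internal degree $4$ only the subwords $s_2s_1s_2$, $s_2s_3s_2$ and $s_2s_2$ contribute. They give a surjection $k^2\to k$ in degrees $-3$ and $-2$. Thus $\rho$ occurs once in $\gr_4H^5_c(X(w))$. This agrees with the term $j_{(2,1,1)}(-2)[-5]$ in the table for $\GL_4$ in \cite{O}.
\end{eg}

\section{Multiplication by the longest element}

We first check that $\Tr_v\Sigma_\gamma$ may be computed in the derived category. The argument is the usual one for twisted Hochschild homology, cf. \cite{BPW}.

\begin{lemma}\label{acyclic}
The higher left derived functors of $\Tr_v$ vanish on $Z$.
\end{lemma}

\begin{proof}
Let $\varepsilon:P\to Z$ be a minimal graded projective bimodule resolution. The maps $\varepsilon\otimes1$ and $1\otimes\varepsilon$ from $P\otimes_ZP$ to $P$ are homotopic, and they are homotopy equivalences. The rule $a\otimes b\mapsto\pm v^{|b|}b\otimes a$, with the Koszul sign, defines an endomorphism $\sigma$ of $\Tr_v(P\otimes_ZP)$. It satisfies $(\varepsilon\otimes1)\sigma=1\otimes\varepsilon$, so it induces the identity on cohomology. On the other hand $\sigma^2=v^j$ in internal degree $j$. Hence the cohomology lies in internal degree $0$. But the terms $P^{-i}$ with $i>0$ lie in positive internal degrees.
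\end{proof}

For a bounded complex $Y$ of graded projective left modules we have
\begin{equation}\label{twist}
\Sigma_sY:=\Sigma_s\otimes_ZY\simeq\Cone\bigl(P_s\otimes_kH^*(e_sY)\to Y\bigr).
\end{equation}
This gives $\Sigma_sP_s\simeq P_s\la2\ra[1]$. It also gives $\Sigma_tP_s=P_s$ for commuting $s\neq t$, and $\Sigma_s\Sigma_tP_s\simeq P_t\la1\ra[1]$ for $s\sim t$. For $y\in W$ we write $\Sigma_y$ for the complex of a reduced word.

\begin{lemma}\label{simple}
If $y\alpha_s=\alpha_{s'}$ with $s,s'\in S$, then $\Sigma_yP_s\simeq P_{s'}\la j\ra[j]$ for some $j$.
\end{lemma}

\begin{proof}
Let $y\neq1$ and choose $t\in S$ with $yt<y$. Then $t\neq s$. Write $y=y'y''$, where $1\neq y''\in\la s,t\ra$ and $y'$ is minimal in its coset. The roots $y'\alpha_s$ and $y'\alpha_t$ are positive and $y\alpha_s$ is simple. Hence $y''\alpha_s$ is simple. So $y''=t$ if $s$ and $t$ commute, and $y''=st$ if $s\sim t$. We conclude by the above formulas and induction on the length.
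\end{proof}

The next result is a form of the periodicity of zigzag algebras found in \cite{BBK}. The effect of $\bw_0^2$ on the whole cohomology of a Deligne-Lusztig variety is determined in \cite{BDR}.

\begin{prop}\label{Ennola}
Suppose that $w_0=-1$. Let $h$ be the Coxeter number and let $\zeta^2=-1$. Then for each braid $\gamma$,
$$H^{i,j}(\Tr_v\Sigma_{\gamma\bw_0})\cong H^{i+h-1,\,j-h}(\Tr_{v/\zeta}\Sigma_\gamma).$$
\end{prop}

\begin{proof}
The element $w_0s$ fixes $\alpha_s$. By Lemma \ref{simple} we get $\Sigma_{w_0}P_s\simeq P_s\la d_s\ra[d_s-1]$ for some $d_s$. Since $\Sigma_{w_0}$ is an equivalence and $\Hom_Z(P_s,P_t)\neq0$ for $s\sim t$, the number $d=d_s$ does not depend on $s$. On the Grothendieck group of graded projective modules, where $\la1\ra$ acts by $u^{1/2}$, each $\Sigma_s$ has determinant $-u$. Hence $nd/2=\ell(w_0)$, that is, $d=h$.

Thus $\Sigma_{w_0}\cong N[h-1]$ in the derived category, for a bimodule $N$ with $Ne_s\cong P_s\la h\ra$. Choose homogeneous generators $g_s\in e_sNe_s$ and put $g=\sum g_s$. Then $N$ is a free left module on $g$. So $gz=\nu(z)g$ for a graded algebra endomorphism $\nu$ of $Z$ fixing the $e_s$.

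By (\ref{forcing}), left multiplication by $\bar\lambda$ on $\Sigma_s$ is homotopic to right multiplication by $\overline{s\lambda}$. The homotopy is $\la\lambda,\alpha_s^\vee\ra\Phi(\delta_s)$. Since $w_0=-1$, it follows that $\nu(\bar\lambda)=-\bar\lambda$, and so $\nu(x_s)=-x_s$. Therefore the scalars by which $\nu$ acts on $(s|t)$ and $(t|s)$ have product $-1$. After rescaling the $g_s$ along the tree we get $\nu(z)=\zeta^{|z|}z$.

Now $M\mapsto M\otimes_ZN$ is an exact autoequivalence of the category of graded bimodules, and $\Tr_v(M\otimes_ZN)=(\Tr_{v/\zeta}M)\la h\ra$. This proves the claim for the derived functors of $\Tr_v$ and $\Tr_{v/\zeta}$. By Lemma \ref{acyclic} these are computed by the complexes $\Sigma_{\gamma\bw_0}$ and $\Sigma_\gamma$ themselves.
\end{proof}

\section{The braid in types $E_7$ and $E_8$}

Let $\bG$ be of type $E_n$ with $n=7,8$, and keep the notation (\ref{braid}). We write $i$ for $s_i$ in indices. Let $Q$ be the complex
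$$P_4\la2\ra\xrightarrow{\left(\begin{smallmatrix}1\\-1\\-1\end{smallmatrix}\right)}
\begin{matrix}P_2\la1\ra\\ \oplus P_3\la1\ra\\ \oplus P_5\la1\ra\end{matrix}
\xrightarrow{\left(\begin{smallmatrix}1&0&1\\1&1&0\end{smallmatrix}\right)}
\begin{matrix}P_4\\ \oplus P_4\end{matrix}
\xrightarrow{\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)}
\begin{matrix}P_3\la-1\ra\\ \oplus P_5\la-1\ra\end{matrix}
\xrightarrow{\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)}
\begin{matrix}P_1\la-2\ra\\ \oplus P_6\la-2\ra\end{matrix}$$
in degrees $-2,\dots,2$. A scalar entry for a map $P_s\to P_t$ stands for that multiple of right multiplication by $(s|t)$. Let $g',g''$ be the generators of the two copies of $P_4$ in degree $0$.

\begin{lemma}\label{Q}
We have $\Sigma_{\mathbf x\mathbf y^{-1}}P_2\la1\ra[1]\simeq Q$.
\end{lemma}

\begin{proof}
Let $Y$ be the complex
$$P_2\la1\ra\to P_4\to(P_3\oplus P_5)\la-1\ra\to(P_1\oplus P_6)\la-2\ra$$
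in degrees $-1,\dots,2$, in which every arrow has coefficient $1$. Apply (\ref{twist}) with $s=6,1,5,3,4$ in turn. Each time the cohomology of $e_s(\,\cdot\,)$ is spanned by the generator of $P_s$, and this summand is a subcomplex. So $\Sigma_s$ deletes it. Hence $\Sigma_{\mathbf y}Y\simeq P_2\la1\ra[1]$.

It remains to show that $\Sigma_{\mathbf x}Y\simeq Q$. We apply (\ref{twist}) to $Y$ with $s=4,5,3,4$ in turn. Each time the cohomology is one-dimensional, so one summand is added.

1. In $e_4Y$ we have $(4|2)\mapsto x_4$ and $e_4\mapsto(4|3)+(4|5)$. The class $(4|3)$ remains. We add $P_4$ in degree $0$, with generator $g'\mapsto(4|3)$, and write the old generator as $g'+g''$. Then $g''\mapsto(4|5)$.

2. For $s=5$ we have $(5|4)g''\mapsto x_5$ and $e_5\mapsto(5|6)$. The class $(5|4)g'$ remains, and we add $P_5\la1\ra$.

3. In the same way, for $s=3$ the class $(3|4)g''$ remains, and we add $P_3\la1\ra$.

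4. For $s=4$ the elements $g',g''$ go to $(4|3),(4|5)$. The elements $(4|2),(4|3),(4|5)$ of cohomological degree $-1$ go to $x_4(g'+g'')$, $x_4g''$, $x_4g'$. The class $(4|2)-(4|3)-(4|5)$ remains, and we add $P_4\la2\ra$.
\end{proof}

\begin{lemma}\label{eQ}
For $s\neq4$ the space $H^*(e_sQ)$ has a basis in the following bidegrees $(i,j)$:
$$\begin{array}{c|c|c|c}
s=1,6&s=2&s=7&s=3,5,8\\ \hline
(-1,2),\ (2,-2)&(0,1)&(2,-1)&\text{none}
\end{array}$$
Multiplication by $(7|6)$ maps $H^*(e_6Q)$ onto $H^*(e_7Q)$.
\end{lemma}

\begin{proof}
In $e_3Q$ we have, from left to right, $(3|4)\mapsto-x_3$, $e_3\mapsto(3|4)g''$, $(3|4)g'\mapsto x_3$ and $e_3\mapsto(3|1)$. This exhausts a basis. In $e_1Q$ the arrow $(1|3)\in P_3\la-1\ra$ goes to $x_1$. There remain $(1|3)\in P_3\la1\ra$ and $e_1\in P_1\la-2\ra$. The cases $s=5,6$ are symmetric to these. In $e_2Q$ we have $(2|4)\mapsto x_2$ and $e_2\mapsto(2|4)(g'+g'')$, so $(2|4)g'$ remains. Finally $e_7Q$ is spanned by $(7|6)\in P_6\la-2\ra$, and $e_8Q=0$.
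\end{proof}

\begin{prop}\label{beta}
Let $v\in k^\times$ not be a root of unity. If $v^2\neq-2$, then $H^*(\Tr_v\Sigma_\beta)$ has a basis in the bidegrees
$$(1,-2),\quad(1,-2),\quad(-2,2),\quad(-5,6).$$
If $v^2=-2$, there are two further basis elements, in the bidegrees $(-1,0)$ and $(0,0)$.
\end{prop}

\begin{proof}
Write $Y^\vee=\Hom_Z(Y,Z)$ and $\gamma=\mathbf x\mathbf y^{-1}$. As $\Sigma_\gamma$ is invertible, the evaluation $\Sigma_\gamma\otimes_Z\Sigma_\gamma^\vee\to Z$ is a homotopy equivalence. Further $\Sigma_\gamma\otimes_ZU_2\otimes_Z\Sigma_\gamma^\vee=\Sigma_\gamma P_2\otimes_k(\Sigma_\gamma P_2)^\vee$. Introduce a new letter $\tau$ and put $U_\tau=Q\otimes_kQ^\vee$. Lemma \ref{Q} gives
$$\Sigma_\beta\simeq\Sigma_{\mathbf c}\otimes_Z\Cone(U_\tau\to Z),$$
where the map is the evaluation. Thus $\Tr_v\Sigma_\beta$ is computed by a cube with vertices $\Tr_vU_z[\ell(z)]$, where $z$ runs through the subwords of $\mathbf c\tau$. We filter by $\ell(z)$ and compute the resulting spectral sequence.

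{\it The first page.} The linear form on $Z$ which sends each $x_s$ to $1$ and the other basis elements to $0$ is symmetric and non-degenerate. Hence $Q^\vee e_s\cong(e_sQ)^*\la2\ra$. By (\ref{flip}) we have $\Tr_vU_\tau\cong\End_Z(Q)$. Its cohomology is that of $\End_Z(P_2)$, so it has a basis consisting of the identity and a class $x_Q$ of bidegree $(0,2)$. For $z=t_1\cdots t_m\tau$ with $m\geq1$ we get
$$\Tr_vU_z\cong Q^\vee e_{t_1}\otimes e_{t_1}Ze_{t_2}\otimes\cdots\otimes e_{t_{m-1}}Ze_{t_m}\otimes e_{t_m}Q .$$
This is acyclic unless $t_1,t_m\in\{1,2,6,7\}$ and consecutive $t_i$ are joined. Together with (\ref{walks}) and Lemma \ref{eQ} we obtain the following complete list. The shift $[\ell(z)]$ is included.
$$\begin{array}{l|l}
z&\text{bidegrees}\\ \hline
\emptyset&(0,0)\ \ (n\text{ times})\\
\text{each of the $n$ letters}&(-1,0),\ (-1,2)\\
st\text{ with }s\sim t\ \ (n-4\text{ subwords})&(-2,2)\\
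s_2\tau,\ s_7\tau&(-2,2)\\
s_1\tau,\ s_6\tau&(-2,2),\ (-2,2),\ (1,-2),\ (-5,6)\\
s_7s_6\tau&(-3,2),\ (-6,6)
\end{array}$$

The differential $d_1$ is injective on the last row. Indeed, its component towards $s_6\tau$ is induced by $Q^\vee e_7\otimes(7|6)\to Q^\vee e_6$, which is dual to the surjection in Lemma \ref{eQ}. We now treat each internal degree $j$ separately.

{\it Case $j=-2$.} There are two classes of bidegree $(1,-2)$ and no differential.

{\it Case $j=6$.} We have an injection $k\to k^2$. One class of bidegree $(-5,6)$ remains.

{\it Case $j=2$.} We have a complex $k\to k^{n+2}\to k^n$ whose first map is injective. The last term has the basis consisting of $x_Q$ and the classes $y_s=e_s\otimes x_s\in\Tr_vU_s$ for $s\neq4$. We claim that the second map is onto.

Let $f\in H^{a,b}(e_sQ)$ be non-zero, and let $\xi\in H^*(Q^\vee e_s)$ be the dual class, so that $\xi(f)=x_s$. The supertrace on $\End_Z(Q)$ defined by the above linear form takes the value $\pm1$ on $\xi\otimes f$. So we may normalize $x_Q$ in such a way that $\xi\otimes f=\pm x_Q$ for all such $f$. By (\ref{flip}),
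$$d_1(e_s\otimes f\otimes\xi)=\pm y_s\pm v^{-b}x_Q .$$
For $s=1$ both $b=2$ and $b=-2$ occur. Since $v^4\neq\pm1$, the image contains $x_Q$ and $y_1$. It then contains $y_2$ and $y_6$ as well. The class of a subword $st$ with $s\sim t$ goes to a combination of $y_s$ and $y_t$ with two non-zero coefficients. Each component of the diagram without the vertex $4$ contains one of $1,2,6$. This proves the claim, and one class of bidegree $(-2,2)$ remains.

{\it Case $j=0$.} We have a map $k^n\to k^n=\Tr_vZ$. For $s\neq4$ it sends $e_s\otimes e_s$ to $\pm e_s$. By (\ref{flip}) it sends the identity of $Q$, up to a global sign, to the sum of the terms $(-1)^av^be_s$ over all summands $P_s\la b\ra$ of all $Q^a$. The coefficient of $e_4$ in this sum is
$$v^2+2 .$$
So the map is bijective if $v^2\neq-2$, and it has corank one if $v^2=-2$.

In none of the four cases is there room for a higher differential.
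\end{proof}

We can now prove the first theorem of the introduction, together with the weights.

\begin{thm}\label{main}
Let $r$ be the length of $\bw$ and $h$ the Coxeter number. The multiplicity of $\rho$ in $\gr_jH^i_c(X(\bw))$ is given by the following table, and it is zero for all other $(i,j)$.
$$\begin{array}{c|ccccc}
i&r+2&r+2&r+3&r+3&r+4\\
j&3h-2&3h&3h&3h+2&3h+6\\ \hline
q>2&2&0&0&1&1\\
q=2&2&1&1&1&1
\end{array}$$
\end{thm}

\begin{proof}
In types $E_7$ and $E_8$ we have $w_0=-1$. Let $v^2=q$ and $v'=v/\zeta^3$, so that $v'^2=-q$. Applying Proposition \ref{Ennola} three times and then Theorem \ref{model}, we get
$$H^{a,b}(\Tr_{v'}\Sigma_\beta)\cong\Hom_G\bigl(\rho,\gr_{3h+b}H_c^{r+3+a+b}(X(\bw))\bigr).$$
The left side is given by Proposition \ref{beta}, and $v'^2=-2$ exactly when $q=2$.
\end{proof}

\begin{proof}[Proof of the corollary]
i) The anti-automorphism $(s|t)\mapsto(t|s)$ of $Z$ allows us to interchange the two sides of a bimodule. This operation fixes each $\Sigma_s$, reverses tensor products and turns $\Tr_v$ into $\Tr_{1/v}$. Hence $\Tr_v\Sigma_{\bw^{\rm rev}}\cong\Tr_{1/v}\Sigma_{\bw}$. In the preceding proof we now have $v'^2=-1/q\neq-2$. So the multiplicities for $\bw^{\rm rev}$ are $2,1,1$ for every $q$, including $q=2$.

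ii) Define $F'$ on $\bG^5$ by $F'(g_1,\dots,g_5)=(g_2,\dots,g_5,F(g_1))$. Its fifth power is $F$ and its group of fixed points is $G$. Let $w_1,\dots,w_5\in W$ be the five factors in (\ref{factors}). Then
$$X(\bw)\cong\{x\in\cB^5\mid\inv(x,F'(x))=(w_1,\dots,w_5)\}$$
as $G$-varieties, cf. \cite[\S 2.3]{DMR}. The claim follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{KMMZ}
\bibitem[BBK]{BBK} S. Brenner, M. Butler, A. King, {\it Periodic algebras which are almost Koszul}, Algebr. Represent. Theory {\bf 5} (2002), 331--367.
\bibitem[BDR]{BDR} C. Bonnaf\'e, O. Dudas, R. Rouquier, {\it Translation by the full twist and Deligne-Lusztig varieties}, J. Algebra {\bf 558} (2020), 129--145.
\bibitem[BM]{BM} M. Brou\'e, J. Michel, {\it Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne-Lusztig associ\'ees}, Progr. Math. {\bf 141} (1997), 73--139.
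\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, J. Michel, {\it Generic blocks of finite reductive groups}, Ast\'erisque {\bf 212} (1993), 7--92.
\bibitem[BPW]{BPW} A. Beliakova, K. Putyra, S. Wehrli, {\it Quantum link homology via trace functor I}, Invent. Math. {\bf 215} (2019), 383--492.
\bibitem[BY]{BY} R. Bezrukavnikov, Z. Yun, {\it On Koszul duality for Kac-Moody groups}, Represent. Theory {\bf 17} (2013), 1--98.
\bibitem[Cr]{Cr} D. Craven, {\it On the cohomology of Deligne-Lusztig varieties}, preprint, 2011.
\bibitem[De]{De} P. Deligne, {\it Action du groupe des tresses sur une cat\'egorie}, Invent. Math. {\bf 128} (1997), 159--175.
\bibitem[DL]{DL} P. Deligne, G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.
\bibitem[DM]{DM} F. Digne, J. Michel, {\it Endomorphisms of Deligne-Lusztig varieties}, Nagoya Math. J. {\bf 183} (2006), 35--103.
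\bibitem[DMR]{DMR} F. Digne, J. Michel, R. Rouquier, {\it Cohomologie des vari\'et\'es de Deligne-Lusztig}, Adv. Math. {\bf 209} (2007), 749--822.
\bibitem[Du]{Du} O. Dudas, {\it Cohomology of Deligne-Lusztig varieties for short-length regular elements in exceptional groups}, J. Algebra {\bf 392} (2013), 276--298.
\bibitem[Et]{Et} A. Eteve, {\it Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.
\bibitem[EW]{EW} B. Elias, G. Williamson, {\it Soergel calculus}, Represent. Theory {\bf 20} (2016), 295--374.
\bibitem[HK]{HK} R. S. Huerfano, M. Khovanov, {\it A category for the adjoint representation}, J. Algebra {\bf 246} (2001), 514--542.
\bibitem[KMMZ]{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann, {\it Simple transitive 2-representations of small quotients of Soergel bimodules}, Trans. Amer. Math. Soc. {\bf 371} (2019), 5551--5590.
\bibitem[KS]{KS} M. Khovanov, P. Seidel, {\it Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. {\bf 15} (2002), 203--271.
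\bibitem[L1]{L1} G. Lusztig, {\it Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. {\bf 38} (1976), 101--159.
\bibitem[L2]{L2} G. Lusztig, {\it Characters of reductive groups over a finite field}, Ann. of Math. Studies {\bf 107}, Princeton University Press, 1984.
\bibitem[O]{O} S. Orlik, {\it The cohomology of Deligne-Lusztig varieties for the general linear group}, arXiv preprint, February 2013.
\bibitem[So]{So} W. Soergel, {\it Langlands' philosophy and Koszul duality}, in: Algebra -- Representation Theory (Constanta, 2000), Kluwer, 2001, 379--414.
\end{thebibliography}
\end{document}
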